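# A proof of robust in–out intermittency in axisymmetric mean–field dynamos and their truncations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In–out intermittency has so far been identified in dynamo models by numerical integration. We prove that it occurs in the full axisymmetric mean–field equation, with the standard algebraic quenching, for an open set of α and rotation profiles. It also occurs in every sufficiently high Galerkin truncation of these models. The attractor carries a physical measure, and typical solutions lock onto a periodic orbit of pure parity while the other parity grows exponentially. The laminar phases have an exponential tail, whose exponent we compute from three Floquet exponents. The profiles are constructed for the purpose and are not fitted to a star.

---

The solar cycle is interrupted by episodes of weak activity such as the Maunder Minimum [1]. One proposed explanation is deterministic intermittency in the dynamo. Equatorial symmetry gives dynamo models invariant subspaces, which suggests looking for *in–out intermittency*. In this behaviour a trajectory approaches the subspace along one invariant set and leaves along another. Previous work is of three kinds.

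**1.** Ashwin, Covas and Tavakol [2] defined the phenomenon, observed it in a planar map and modelled it by a Markov chain. Their model predicts the laminar phase distribution $\alpha n^{-3/2}e^{-\beta n}+\gamma e^{-\delta n}$. The first term is shared with on–off intermittency and the second is the distinguishing one.

**2.** Covas, Tavakol, Ashwin, Tworkowski and Brooke [3] found numerical evidence for it in PDE and ODE dynamo models, and later fitted the predicted distribution to PDE data [4]. Saha and Feudel [5] found transient examples in delay equations, with non–chaotic "in" and "out" sets.

**3.** Rigorous results exist for on–off intermittency in skew products [6]. Proper in–out intermittency is impossible in that class [2].

A finite integration cannot separate an attractor from a long transient, and we know of no proof of in–out intermittency in a dynamo equation. Here we give one.

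We consider the mean–field equation [7]

$$
\partial_t{\bf B}=\nabla\times({\bf u}\times{\bf B}+\alpha{\bf B}-\nabla\times{\bf B}),\qquad 
{\bf u}=s\,\Omega(s,z)\hat\phi,\qquad \alpha=\alpha_0(s,z)\,Q(|{\bf B}|^2), \tag{1}
$$

for axisymmetric fields in a shell $r_0<r<1$, where $(s,\phi,z)$ are cylindrical coordinates. The exterior is a vacuum and the core, if $r_0>0$, is a perfect conductor. The quenching law $Q$ is smooth, with $Q(0)=1$ and $Q'(0)<0$. The usual choice $Q=1/(1+|{\bf B}|^2)$ is included.

The diffusion operator $\mathcal D$ is positive and self–adjoint in the energy norm, with compact resolvent. The *truncation of order* $N$ is the projection of (1) onto the first $N$ eigenspaces of $\mathcal D$. We begin with two definitions.

**I. Invariant subspaces.** Write ${\bf B}=\nabla\times(sa\hat\phi)+sb\hat\phi$. If $\alpha_0$ is odd in $z$ and $\Omega$ is even, then (1) and its truncations commute with
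$$R:(a,b)(s,z)\mapsto(a,-b)(s,-z).$$
The fixed space $M_A$ of $R$ consists of the antisymmetric fields, and the fixed space $M_S$ of $-R$ of the symmetric ones. Let $E^S$ be the energy of the symmetric part of ${\bf B}$. A *laminar phase* is a maximal time interval on which $E^S$ is below a threshold $\vartheta$.

**II. In–out intermittency.** A minimal Milnor attractor is a compact invariant set that attracts a set of positive measure, while no proper compact invariant subset does. Let $\mathcal A\not\subset M_A$ be such an attractor and put $\mathcal A_0=\mathcal A\cap M_A$. Let $\mathcal A_0^*$ be the closure of the union of those minimal attractors of the flow within $M_A$ that lie in $\mathcal A_0$. Following [2], $\mathcal A$ is on–off intermittent if $\mathcal A_0^*=\mathcal A_0\neq\emptyset$, and properly in–out intermittent if $\emptyset\ne\mathcal A_0^*\neq\mathcal A_0$.

Below, $\asymp$ means equality up to factors bounded above and below.

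**Theorem.** *For every $r_0$ and $Q$ as above there are smooth profiles $\alpha_0$ (odd) and $\Omega$ (even), compactly supported in the shell, for which (1) has the following properties.*

**1.** *There is a four–dimensional, forward invariant, $R$–symmetric manifold $\mathcal M$. Every solution from an open set $\mathcal O$ of initial fields converges exponentially to a solution on $\mathcal M$, its asymptotic phase. Lebesgue almost every solution on $\mathcal M$ has as its limit set one fixed set $\mathcal A$ or its mirror image, and is equidistributed for an ergodic measure whose support is that limit set.*

**2.** *The set $\mathcal A_0$ contains hyperbolic periodic orbits $q,\gamma_+,\gamma_-$. The orbit $q$ is unstable within $M_A$, with exponent $\sigma>0$, and transversely stable, with exponent $-\kappa<0$. The orbits $\gamma_\pm$ are stable within $M_A$ and transversely unstable, with exponents $\lambda_\pm>0$. For the flow on $\mathcal M$ we have $\mathcal A_0^*=\gamma_+\cup\gamma_-$, so $\mathcal A$ is properly in–out intermittent.*

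**3.** *Fix a small $\vartheta$. Apart from intervals of bounded length, a long laminar phase on $\mathcal A$ has two parts. For a time $t_{\rm in}$ the solution shadows $q$ and $E^S$ decays like $e^{-2\kappa t}$. Then, for a time $t_{\rm out}=\kappa t_{\rm in}/\lambda_\pm+O(1)$, it shadows $\gamma_\pm$ and $E^S$ grows like $e^{2\lambda_\pm t}$.*

**4.** *For almost every solution on $\mathcal M$ and all large $t$, the lower and upper frequencies, per unit time, of laminar phases longer than $t$ are*
$$
\asymp e^{-\delta t},\qquad \delta=\min_\pm\frac{\sigma\lambda_\pm}{\lambda_\pm+\kappa}. \tag{2}
$$
*The frequencies of laminar phases in which $E^S$ falls below a small level $E_*$ are $\asymp E_*^{\sigma/2\kappa}$.*

*The limit set, the time averages and these bounds are shared by every solution in $\mathcal O$ whose asymptotic phase is typical. All of this persists under $C^2$–small changes of the profiles that preserve their parity and are supported in a fixed compact subset of the shell. It also holds for every truncation of sufficiently high order, where the exceptional initial data have Lebesgue measure zero in $\mathcal O$. The same theorem holds with $M_A$ and $M_S$ interchanged.*

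We treat ODEs first. In III and IV we construct an open set of flows with these properties, and in V we place one inside a cubic system. In VI and VII we obtain that system as the amplitude equation of (1).

The plan of realising prescribed dynamics by a choice of coefficients is due to Poláčik [8]. Vakulenko [9] combined it with slow–fast reduction to obtain hyperbolic dynamics in convection equations. Our flow is built by gluing, as for the geometric Lorenz attractor [10], and contains a connection like the one sketched in Fig. 9 of [2]. Return maps with logarithmic singularities are familiar from heteroclinic tangles [11]. The use of small separated sources to make a dynamo tractable goes back to Herzenberg [12].

**III. A four–dimensional flow.** Choose rates $\sigma,\kappa,\lambda,\mu>0$ which, together with $1$, are rationally independent. For angles $\theta,v$ and real $y,w$ consider

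$$
\dot\theta=\omega(v),\qquad \dot v=f(v),\qquad \dot y=\Gamma(v)y,\qquad \dot w=-w, \tag{3}
$$

with the symmetry $R:y\mapsto-y$. The smooth functions are chosen as follows.

- The function $f$ is odd, positive on $(0,\pi/2)$ and negative on $(\pi/2,\pi)$. It equals $\sigma v$ near $0$ and $-\mu(v\mp\pi/2)$ near $\pm\pi/2$.
- We have $\Gamma=-\kappa$ near $0$ and $\Gamma=\lambda$ for $|v|\ge\pi/8$.
- We have $\omega=\omega_0$ near $0$ and $\omega=\mp\omega_1$ near $\pm\pi/2$, where $0<\omega_0<\kappa\omega_1/\lambda$.

The orbits $q$ and $\gamma_\pm$ are the circles $v=0$ and $v=\pm\pi/2$ in $y=w=0$.

Take an even function $Y(v)>0$, equal to $1$ for $|v|\ge\pi/4$, with $fY'>\Gamma Y$ for $|v|\le\pi/4$ (one–sided at the ends). It suffices to take $Y$ constant near $0$ and then increasing fast enough. The flow enters the box $|w|\le1$, $|y|\le Y(v)$ everywhere except on the exit faces $y=\pm1$, $v\in[\pi/4,7\pi/4]$. Glue these into the face $w=1$ by

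$$
(\theta,v,\pm1,w)\sim\big(k\theta+\rho^2(v-\pi),\ \theta,\ \pm(y_0+\rho^2w),\ 1\big), \tag{4}
$$

where $y_0=\frac12\min Y$, $k$ is a large integer and $\rho$ is small.

The map in (4) is an embedding. The interior of the glued box is therefore a smooth manifold with a smooth symmetric vector field $Z_0$. Every orbit enters this interior at once, so any positive time image of the box is a compact subset of it.

Hence all returns to the face $y=1$ lie in the interior of a section $\Sigma=\{\theta\in S^1,\ p=(v,w)\in D\}$, where $D$ is a closed rectangle in the open face. A sublevel set of a symmetric Lyapunov function gives a compact smooth trapping region $\mathcal M\supset\Sigma$. We call the orbit segment between two visits to $\Sigma$ a *passage*.

We use Sternberg's theorem with continuous dependence [13]. For a hyperbolic linear map without multiplicative resonances there is an $r$ with the following property. Every $C^r$–close map is conjugate to its own linear part by a $C^3$ chart of fixed size, and the chart tends to the identity in $C^3$ as the perturbation tends to zero.

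**Lemma 1.** *For $k$ large and then $\rho$ small, $Z_0$ has a $C^r$ neighbourhood $\mathcal U$ among symmetric fields on $\mathcal M$ in which the following holds. The points of $\Sigma$ that never return form a graph $\theta=\chi(p)$. Put $x=\theta-\chi(p)\in(0,2\pi)$ and $\zeta=\log\tan(x/4)$. The return map is $(x,p)\mapsto(F_1\bmod2\pi,\,F_2)$, where $F_1,F_2$ have bounded first and second derivatives in $(\zeta,p)$, and*

$$
\partial_\zeta F_1\ge c,\qquad \partial_xF_1\ge20,\qquad |\partial_\zeta F_2|\le C,\qquad |\partial_pF_1|+|\partial_pF_2|\le C\rho^2. \tag{5}
$$

*The constants $c,C>0$ are independent of $\rho$. As $\zeta\to\mp\infty$, a passage spends times*

$$
t_{\rm in}=|\zeta|/\sigma+O(1),\qquad t_{\rm out}=\kappa t_{\rm in}/\lambda_\pm+O(1) \tag{6}
$$

*near $q$ and $\gamma_\pm$, and a bounded time elsewhere. Here $\sigma,\kappa,\lambda_\pm$ are the exponents of the perturbed orbits.*

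*Proof.* Apply Sternberg's theorem to the Poincaré maps of $q$ and $\gamma_\pm$. The conjugacy equation is linear in the chart, so averaging over $R$ makes the chart symmetric. Transport it along the flow. Near each periodic orbit we obtain coordinates, close to the original ones and preserving $y=0$, in which the orbits are those of (3) with constant coefficients. Time in these coordinates differs from true time by a bounded amount per visit, since the discrepancy per turn is of the order of the distance from the periodic orbit.

For $x$ near $0$ a passage has five stages. The case of $x$ near $2\pi$ is the same, with $\gamma_-$ in place of $\gamma_+$.

(i) A flight of fixed duration leads to $(\theta_1,v_1,y_1,w_1)$ in the chart at $q$, with $y_1$ bounded below. The equation $v_1=0$ defines $\chi$. Thus $v_1=xe^{\psi_1(x,p)}$ with $\psi_1\in C^2$.

(ii) Linear flow up to a fixed level $v=v_*$ takes time $t_{\rm in}=\sigma^{-1}\log(v_*/v_1)$ and gives
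$$\theta_2=\theta_1+\omega_0t_{\rm in},\qquad \log y_2=\log y_1-\kappa t_{\rm in},\qquad w_2=w_1e^{-\nu t_{\rm in}},$$
with $\nu$ close to $1$.

(iii) A flight of fixed duration leads to $(\theta_3,v_3,y_3,w_3)$ in the chart at $\gamma_+$. It preserves $y=0$, so $\log y_3=\log y_2+\psi_2(\theta_2,y_2,w_2)$ with $\psi_2\in C^2$.

(iv) Linear flow up to a fixed level $y=y_*$ takes time $t_{\rm out}=\lambda_+^{-1}\log(y_*/y_3)$. It changes $\theta$ by $-\omega_1t_{\rm out}$ and contracts the other two coordinates exponentially.

(v) A flight of bounded duration leads to $\Sigma$.

This proves (6). In the variables $\zeta$, $\log y$, $t_{\rm in}$, $t_{\rm out}$, each stage has bounded first and second derivatives.

The first derivatives of the composition converge uniformly to those for $Z_0$ as the perturbation tends to zero. Indeed, for $Z_0$ the derivatives of the flights do not depend on the angle $\theta$, and $e^{-\nu t}$ is continuous in $\nu>0$ uniformly in $t\geq0$. For bounded $\zeta$ the whole passage has bounded duration, so the same conclusions hold.

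It remains to prove (5), with a margin, for $Z_0$. In that case
$$F_1=kx+\rho^2(v-\pi)+J(x,y_0+\rho^2w),$$
where $J$ is the integral of $\omega$ over the passage, and $F_2$ depends only on $x$ and $y_0+\rho^2w$. This gives the last two bounds. By (ii) and (iv),
$$\partial_\zeta J\to(\kappa\omega_1/\lambda\mp\omega_0)/\sigma>0\qquad\text{as }\zeta\to\mp\infty .$$
Since $d\zeta/dx\to\infty$ at both ends, the first two bounds hold for large $|\zeta|$ and every $k\ge0$. On the remaining compact range they hold once $k$ is large. ∎

The five stages also show that passages with nearby $(\zeta,p)$ are uniformly close as sets.

**IV. The attractor and its laminar phases.** Fix a field in $\mathcal U$. By (5), $F_1(\cdot,p)$ maps $(0,2\pi)$ diffeomorphically onto $\mathbb R$. We assign the symbol $n\in\mathbb Z$ to a point when $F_1=x'+2\pi n$ with $x'\in(0,2\pi)$. Solving for $x$ puts the return map in the form

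$$
x=\Phi(x'+2\pi n,\,p),\qquad p'=\Psi(x'+2\pi n,\,p). \tag{7}
$$

Measure $p$ by the norm $\rho|p|$. For small $\rho$, (5) shows that all first partial derivatives $\Phi_1,\Phi_2,\Psi_1,\Psi_2$ are at most $1/20$. The second derivatives are bounded, and $\zeta(\Phi)$ is Lipschitz. The function $\log\Phi_1$ is Lipschitz too, because $\Phi_1=2\sin(x/2)/\partial_\zeta F_1$.

*Coding.* Prescribe a word $u$ of $m$ symbols, an initial value $p_0$ and a final value $x_m$. Then (7) is a contraction for the intermediate values, so there is exactly one such orbit segment.

Let $e_j=2^{-j}+2^{-(m-j)}$. Since $e_{j\pm1}\le2e_j$, (7) is also a contraction in the supremum norm with weights $1/e_j$. Two segments with the same word therefore differ at step $j$ by $O(e_j)$, in both $(x,p)$ and $(\zeta,p)$. Consequently each two–sided symbol sequence codes a unique orbit, and orbits with the same future symbols are asymptotic.

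*Distortion.* Along the images of a curve with slope $\tau_j=dp_j/dx_j$, (7) gives

$$
\frac{dx_j}{dx_{j+1}}=\frac{\Phi_1}{1-\Phi_2\tau_j},\qquad 
\tau_{j+1}=\Psi_1+\frac{\Psi_2\Phi_1\tau_j}{1-\Phi_2\tau_j}.
$$

The second recursion preserves $|\tau|\le1$, contracts by a factor less than $1/4$, and is Lipschitz in the point. For two segments with the same word, and initial slopes at most $1$, the slopes thus differ by $O(e_j)$. Summing the logarithms of the first expression shows that $dx_0/dx_m$ depends only on the word, up to a bounded factor.

Let $\nu_p$ be the law of the future symbols when $x_0$ is uniformly distributed and $p_0=p$. We have shown that cylinder sets satisfy

$$
\nu_p[u]\asymp\nu_{p'}[u],\qquad \nu_p[uu']\asymp\nu_p[u]\,\nu_p[u'] . \tag{8}
$$

We now use Rényi's argument [14]. By (8), all shifts of $\nu_p$ have densities bounded above and below with respect to $\nu_p$. A weak limit of their averages is an invariant measure $\nu$ with $\nu\asymp\nu_p$ for every $p$.

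An invariant set $S$ satisfies $\nu(S\cap[u])\ge C^{-1}\nu(S)\nu[u]$ for all $u$. Approximating the complement of $S$ by cylinders gives $\nu(S)\in\{0,1\}$. Thus $\nu$ is ergodic, and so is its two–sided extension, which the coding carries to $\Sigma$.

The first symbol determines $\zeta$ up to a bounded error, and $\min(x,2\pi-x)\asymp e^{-|\zeta|}$. Hence, for $L\geq0$,

$$
\nu(\zeta>L)\asymp\nu(\zeta<-L)\asymp e^{-L}. \tag{9}
$$

*The physical measure.* By (6) and (9) the return time is integrable. Suspension gives an ergodic probability measure for the flow. Its support $\mathcal A$ is the closure of the coded orbits.

By (8) and Fubini's theorem, almost every point of $\Sigma$ has the same future symbols as a coded orbit satisfying Birkhoff's theorem. The two orbits are asymptotic in $(\zeta,p)$. The integral of a continuous observable over a passage is continuous in $(\zeta,p)$ and is $O(1+|\zeta|)$. By (9), passages with $|\zeta|>L$ contribute $O(Le^{-L})$ to the averages along either orbit. On $|\zeta|\le L$ we have uniform continuity. The two orbits therefore have the same time averages. Their passages also approach each other as sets, so both have limit set $\mathcal A$.

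An orbit of $\mathcal M$ with $y>0$ either converges to $q$ or enters the region $|v|\ge\pi/8$, where $\dot y/y\ge\lambda/2$. In the latter case it reaches the exit face, and its next return, if there is one, is in $\Sigma$. The stable manifold of $q$ is a null set, and flow maps pull null sets back to null sets. So almost every orbit with $y>0$ is typical for $\mathcal A$. Orbits with $y<0$ are mirror images of these.

*The invariant subspace.* All symbols occur, so by (6) $\mathcal A$ contains $q$, $\gamma_+$ and $\gamma_-$. Passages that come close to $y=0$ have large $|\zeta|$, so $\mathcal A_0$ lies in $|v|<3\pi/4$. Within $y=0$, every orbit in this region converges to $\gamma_\pm$, except for the codimension one stable manifold of $q$. Hence $\mathcal A_0^*=\gamma_+\cup\gamma_-\ne\mathcal A_0$.

*Laminar phases.* Under any symmetric $C^1$ embedding of $\mathcal M$, the squared distance from the fixed space of $R$ is $\asymp y^2$. This will be $E^S$.

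By stages (i)–(v), up to a bounded error, $\log y$ falls with slope $-\kappa$ for time $t_{\rm in}$ and then rises with slope $\lambda_\pm$ for time $t_{\rm out}$. Take $\vartheta$ below the minimum of $E^S$ on $\Sigma$. A long passage then contains exactly one long laminar phase, and any others have bounded length. The long one satisfies

$$
\text{length}=\frac1\sigma\Big(1+\frac{\kappa}{\lambda_\pm}\Big)|\zeta|+O(1),\qquad \min E^S\asymp e^{-2\kappa|\zeta|/\sigma}.
$$

Together with (9) and Birkhoff's theorem, this gives the two laws in property 4. Property 3 follows from (ii), (iv) and (6).

Thus every field in $\mathcal U$ has properties 1–4 on $\mathcal M$. A solution converging to a typical solution on $\mathcal M$ has the same limit set and time averages. Comparing with the thresholds $\vartheta/2$ and $2\vartheta$, and likewise for $E_*$, shows that it also satisfies property 4.

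**V. A cubic system.** We say that a symmetric system *carries* $\mathcal U$ if it has a forward invariant, symmetrically embedded copy of $\mathcal M$ such that

- the copy attracts a neighbourhood with asymptotic phase, and
- the induced field is a positive constant multiple of a member of $\mathcal U$.

It does so *robustly* if the same is true of all symmetric systems close to it in some $C^{r'}$ norm on a compact set.

We use Fenichel's theorems [15]. Suppose a compact inflowing invariant manifold has a normal contraction rate exceeding a large enough multiple of its tangential rates. Then it persists under small perturbations, with any prescribed finite smoothness, and its asymptotic phase map is a $C^1$ submersion. The same holds, over any compact set of slow variables, for a slow manifold whose fast linearisation is stable. The field on that manifold converges smoothly to the slow limit. Symmetric cut–offs give symmetric manifolds.

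Asymptotic phases compose. Hence, if the slow limit of a system robustly carries $\mathcal U$, so does the system once the fast rate is large enough.

**Lemma 2.** *There are $n$ and a real matrix $L$, indexed by $j=\pm1,\dots,\pm n$ and commuting with the swap $R:\xi_j\leftrightarrow\xi_{-j}$, such that*

$$
\dot\xi_j=(L\xi)_j-\xi_j^3 \tag{10}
$$

*robustly carries $\mathcal U$.*

*Proof.* Let $\iota$ embed a neighbourhood of $\mathcal M$ in a Euclidean space. Then $(\iota+\iota R,\ \iota-\iota R)$ is a symmetric embedding in a space whose coordinates $x_i$ are each even or odd under $R$. Extend $Z_0$ symmetrically to a tubular neighbourhood, with strong normal contraction. The extension robustly carries $\mathcal U$. By Weierstrass approximation and averaging over $R$, so does a symmetric polynomial field $\dot x=\sum_mY_m\,m(x)$. Here $m$ runs over all monomials up to some degree.

For each $m\ne1$ fix a factorisation $m=x_im'$. Introduce a variable $z_m$ with the parity of $m$, and set

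$$
\dot x=\sum_m Y_mz_m,\qquad \dot z_1=\Lambda(z_1-z_1^3),\qquad \dot z_m=\Lambda(z_1x_iz_{m'}-z_m).
$$

On $z_m=m(x)$ the fast linearisation is triangular with negative diagonal, and the slow limit is the polynomial field. For large $\Lambda$ we therefore have a symmetric system $\dot X=A_1X+A_3(X)$, with only linear and cubic terms, that robustly carries $\mathcal U$.

Choose linear forms whose cubes span the cubic forms in $X$ and which themselves span the linear forms. Along with each form $w$ include $2w$. The pairs $(w,w^3)$ then span all pairs consisting of a linear form and a cubic form. Call the forms $w_1,\dots,w_n$, put $w_{-j}=w_j\circ R$, and let $WX=(w_j(X))_j$. By the spanning property there is a matrix $V$ with
$$VW=I,\qquad -V(WX)^3=A_3(X),$$
where cubes are taken componentwise. Averaging makes $V$ intertwine the two actions of $R$.

Put $L=WA_1V-\Lambda'(I-WV)$. In the variables $X=V\xi$ and $\eta=(I-WV)\xi$, (10) reads

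$$
\dot X=A_1X-V(WX+\eta)^3,\qquad \dot\eta=-\Lambda'\eta-(I-WV)(WX+\eta)^3 .
$$

Its slow limit as $\Lambda'\to\infty$ is $\dot X=A_1X+A_3(X)$. ∎

The choice $w_{-j}=-w_j\circ R$ makes $R$ correspond to minus the swap. This will give the version of the theorem for $M_S$.

**VI. A dynamo with $2n$ marginal modes.** We now turn to the PDE. Let $\mathcal L$ be the linear $\alpha\Omega$ operator with profiles $\hat\alpha,\hat\Omega$:

$$
\partial_ta=\Delta a+\hat\alpha b,\qquad \partial_tb=\Delta b+Sa,\qquad 
Sa=(2a+sa_s)\hat\Omega_z-sa_z\hat\Omega_s . \tag{11}
$$

Here $\Delta=\partial_s^2+3s^{-1}\partial_s+\partial_z^2$ is the Laplacian in $\mathbb R^5$, with $s$ the radius in $\mathbb R^4$. All integrals in this part are five–dimensional.

The boundary conditions for $a$ and $b$ define two negative self–adjoint operators on the five–dimensional shell. Let $G$ and $H$ be the kernels of their resolvents $(\beta-\Delta)^{-1}$, for ${\rm Re}\,\beta\ge0$. The free kernel and its derivative with respect to the height of the pole are

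$$
g({\bf y};\beta)=\int_0^\infty \frac{e^{-\beta t-|{\bf y}|^2/4t}}{(4\pi t)^{5/2}}\,dt,\qquad g'=-\partial_zg .
$$

On compact subsets of the shell, $G-g$, $H-g$ and their first $\beta$–derivatives are bounded, with all space derivatives, uniformly in ${\rm Re}\,\beta\ge0$. To see this, subtract a cut–off of $g$. The remainder solves a resolvent equation with a smooth source that decays rapidly in $|\beta|$, as does its $\beta$–derivative. Interior regularity then gives the bounds.

Fix $n$ distinct points ${\bf x}_j$ on the axis in the northern half of the shell, and let ${\bf x}_{-j}$ be their mirror images. Let $G_j,H_j$ be the kernels with pole ${\bf x}_j$. Let $G_j',H_j'$ be their derivatives with respect to the height of the pole.

**Lemma 3.** *For each real matrix $\Theta$ commuting with the swap there is a smooth, odd, axisymmetric function $\alpha_\Theta$ with*
$$-\int\alpha_\Theta\,G_iH_j'=\Theta_{ij}\qquad\text{at }\beta=0 .$$
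*It is linear in $\Theta$ and supported in a fixed compact set away from the poles.*

*Proof.* We show that the products $G_iH_j'$ are linearly independent on every open set. If $\sum c_{ij}G_iH_j'$ vanishes on an open set, then by analyticity it vanishes everywhere off the poles.

Centre the coordinates at ${\bf x}_k$ and let $\varrho$ be the distance from it. Then $8\pi^2g=\varrho^{-3}$ and $8\pi^2g'=3z\varrho^{-5}$. The strongest singularity is $c_{kk}gg'$, so $c_{kk}=0$. It follows that
$$\varrho^{-5}(\varrho^2V+3zU),\qquad U=\sum_{i\ne k}c_{ik}G_i,\quad V=\sum_{j\ne k}c_{kj}H_j',$$
is analytic near ${\bf x}_k$.

No nonzero polynomial is $\varrho^5$ times a polynomial, so comparing lowest Taylor terms gives $\varrho^2V+3zU=0$. The lowest Taylor term of $U$ is then harmonic and divisible by $\varrho^2$, hence zero. Thus $U\equiv0$. Its poles are distinct, so every $c_{ik}$ vanishes.

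By duality, every matrix is produced by some smooth axisymmetric profile. Minus the reflected profile produces the swapped matrix. We may therefore take the odd part. ∎

Fix a nonzero smooth axisymmetric function $\alpha_*({\bf y})$, supported in $1<|{\bf y}|<2$, odd in $z$, with $z\alpha_*\ge0$. Put
$$\mathcal G(\beta)=\int\alpha_*\,gg' ,$$
and scale $\alpha_*$ so that $\mathcal G(0)=1$.

Both $g$ and $g'/z$ are Laplace transforms of positive functions with finite first moment. Hence so is $\mathcal G$. On ${\rm Re}\,\beta\ge0$ it follows that $|\mathcal G|<1$ except at $0$, that $\mathcal G\to0$ at infinity, and that $m_1=-\frac{d\mathcal G}{d\beta}(0)$ is finite and positive. Therefore

$$
|1+\mathcal G(\beta)|\ge c,\qquad |1-\mathcal G(\beta)|\ge c\min(|\beta|,1). \tag{12}
$$

Let $\varphi_h$ be a radial mollifier of unit mass and radius $h$. For $h\ll\ell\ll1$ take

$$
\hat\alpha=-\ell^2\sum_j\alpha_*\Big(\frac{{\bf x}-{\bf x}_j}{\ell}\Big)+\ell^3\alpha_\Theta,\qquad 
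\hat\Omega=\tfrac12\sum_j\varphi_h({\bf x}-{\bf x}_j). \tag{13}
$$

These profiles have the required parities. We call the support of the $j$th term of $\hat\alpha$ the $j$th *cell*.

**Lemma 4.** *For small $\ell$, and then small $h$, there is a $\Theta$, bounded independently of $\ell$, with the following property. The only spectrum of $\mathcal L$ in ${\rm Re}\,\beta\ge0$ is a semisimple eigenvalue $0$ of multiplicity $2n$. The numbers $\xi_j=a({\bf x}_j)$ are coordinates on the kernel.*

*Proof.* Since $\mathcal L$ has compact resolvent, only eigenvalues matter. A number $\beta$ is an eigenvalue exactly when $a=T(\beta)a$ has a nonzero solution, where $T=G\hat\alpha HS$. We let $T$ act on axisymmetric $C^2$ functions on the closed balls of radius $\ell/2$ about the poles.

Integration by parts gives

$$
\int\psi\,Sa=\int\hat\Omega\,\big[2(\psi a_z-\psi_za)+s(\psi_sa_z-\psi_za_s)\big]
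=\sum_j(\psi a_z-\psi_za)({\bf x}_j)+O\big(h\|\psi\|_{C^2}\|a\|_{C^2}\big).
$$

In the limit $h\to0$, therefore,

$$
b=\sum_j\big[a_z({\bf x}_j)H_j-a({\bf x}_j)H_j'\big]. \tag{14}
$$

The support of $\hat\alpha$ avoids the balls. Hence $T=T_0+O(h)$ in operator norm, together with its first $\beta$–derivative, uniformly for ${\rm Re}\,\beta\ge0$ and bounded $\Theta$. The limit has finite rank and factors as $T_0=\mathcal E\mathcal C$, where
$$\mathcal Ca=\big(a({\bf x}_j),\ \ell a_z({\bf x}_j)\big)_j .$$

The eigenvalue problem is thus equivalent to $(I-K)d=0$, with $d=\mathcal Ca$ and $K=\mathcal C(I-T+T_0)^{-1}\mathcal E$. Up to $O(h)$, the blocks of $K$ are

$$
K_{11}=-\!\int\!\hat\alpha G_iH_j',\quad K_{12}=\ell^{-1}\!\!\int\!\hat\alpha G_iH_j,\quad 
K_{21}=-\ell\!\int\!\hat\alpha G_i'H_j',\quad K_{22}=\int\!\hat\alpha G_i'H_j .
$$

For each $\ell$ we take $h$ so small that the $O(h)$ terms are absorbed in all the errors below.

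On the $k$th cell write ${\bf x}={\bf x}_k+\ell{\bf y}$. Then
$$G_i=\ell^{-3}\delta_{ik}\,g({\bf y};\ell^2\beta)+O(1),\qquad G_i'=\ell^{-4}\delta_{ik}\,g'({\bf y};\ell^2\beta)+O(1),$$
and likewise for $H$. The cell part of $\hat\alpha\,d{\bf x}$ is $-\ell^7\alpha_*\,d{\bf y}$. By oddness, $\int\alpha_*g^2=\int\alpha_*g'^2=0$. Hence

$$
K_{11}=\mathcal G(\ell^2\beta)I+O(\ell^3),\quad K_{22}=-\mathcal G(\ell^2\beta)I+O(\ell^3),\quad K_{12}=O(\ell^2),\quad K_{21}=O(\ell^4).
$$

The first $\beta$–derivatives of the errors obey the same bounds.

By (12), $I-K_{22}$ has a uniformly bounded inverse. The eigenvalues are therefore the points where the matrix

$$
\mathsf M(\beta)=I-K_{11}-K_{12}(I-K_{22})^{-1}K_{21}=\big(1-\mathcal G(\ell^2\beta)\big)I+\mathsf E(\beta)
$$

is singular. Both $\mathsf E$ and $\partial_\beta\mathsf E$ are $O(\ell^3)$.

By Lemma 3, $\mathsf M(0)=-\ell^3(\Theta+\Theta_\ell+O(\ell))$, where $\Theta_\ell$ is bounded and independent of $\Theta$. By symmetry $\mathsf M(0)$ commutes with the swap. So $\Theta\mapsto\Theta+\ell^{-3}\mathsf M(0)$ maps a fixed ball of such matrices continuously into itself. Brouwer's theorem gives a $\Theta$ with $\mathsf M(0)=0$.

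For this choice $|\mathsf E(\beta)|\le C\ell^3\min(|\beta|,1)$, while (12) gives $|1-\mathcal G(\ell^2\beta)|\ge c\ell^2\min(|\beta|,1)$. Thus $\mathsf M(\beta)$ is invertible for $\beta\ne0$. Finally

$$
\partial_\beta\mathsf M(0)=\ell^2\big(m_1I+O(\ell)\big) \tag{15}
$$

is invertible. The resolvent therefore has a simple pole at $0$, and the kernel is parametrised by the first block $\xi$ of $d$. ∎

We also need the spectral projection $\Pi$ onto the kernel. Add a source $f$, supported away from the balls, to the equation for $a$. The same elimination gives

$$
\mathsf M(\beta)\xi=f_1+K_{12}(I-K_{22})^{-1}f_2,\qquad (f_1)_i=\int G_if,\quad (f_2)_i=\ell\int G_i'f,
$$

with $f_1,f_2$ correct up to $O(h)$. Taking the residue at $\beta=0$, the coordinates of $\Pi f$ are

$$
\Pi f=\big(\partial_\beta\mathsf M(0)\big)^{-1}\big[f_1+O(\ell^2)f_2\big]. \tag{16}
$$

**VII. The nonlinear PDE and its truncations.** After rescaling ${\bf B}$ we may assume $Q'(0)=-1$. With $L$ from Lemma 2, put

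$$
\alpha_0=\epsilon^2(\hat\alpha+\epsilon^2\ell^3\alpha_L),\qquad \Omega=\epsilon^{-2}\hat\Omega,\qquad 
{\bf B}=\epsilon(\epsilon^2U_p+U_\phi), \tag{17}
$$

where $U_p$ and $U_\phi$ are the poloidal and toroidal parts of a new unknown $U$. The full equation (1) becomes

$$
\partial_tU=\mathcal LU+\epsilon^2\mathcal N(U)+O(\epsilon^4). \tag{18}
$$

If $a,b$ now denote the scalars of $U$, then $\mathcal N$ is the source
$$f=\ell^3\alpha_Lb-\hat\alpha s^2b^3$$
in the equation for $a$. The $\alpha$ term in the toroidal equation and the poloidal contribution to the quenching are part of the remainder.

We compute $\Pi\mathcal N$ on the kernel. There $a_z({\bf x}_j)=O(\ell^3|\xi|)$, because $K_{21}=O(\ell^4)$. By (14),

$$
b=-\sum_j\xi_jH_j'+O(\ell^3|\xi|)\ \text{ on }{\rm supp}\,\alpha_L\cup{\rm supp}\,\alpha_\Theta,\qquad 
b=-\ell^{-4}\xi_kg'+O(|\xi|)\ \text{ on the }k\text{th cell}.
$$

By Lemma 3, the linear part of $f$ gives $f_1=\ell^3(L+O(\ell))\xi$ and $f_2=O(\ell^4|\xi|)$. The cubic part gives

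$$
f_1=-\ell^{-6}\big(m_3\xi^3+O(\ell|\xi|^3)\big),\qquad f_2=O(\ell^{-6}|\xi|^3),\qquad 
m_3=\int\alpha_*s^2g\,g'^3\,d{\bf y}>0 .
$$

Insert these in (15) and (16), and substitute $\xi=(\ell^9/m_3)^{1/2}\tilde\xi$. In the new coordinates

$$
\Pi\mathcal N=\frac{\ell}{m_1}\big[L\tilde\xi-\tilde\xi^{\,3}+O(\ell)\big], \tag{19}
$$

where the error is a symmetric polynomial field with coefficients $O(\ell)$. Fix $\ell$ so small that the bracket robustly carries $\mathcal U$. Then fix $h$ and $\Theta$ as in Lemma 4.

We use the centre manifold theorem in the following form [16]. Let $\mathcal L$ be sectorial, with a semisimple eigenvalue $0$ of finite multiplicity and the rest of its spectrum in ${\rm Re}\,\beta<-b_0<0$. Let $\mathcal F$ map a fractional power space of order less than one into the base space, with $\mathcal F(0)=0$. Suppose its derivatives of orders $1,\dots,r'+1$ are globally bounded by a small number $e$. Then the solutions of $\partial_tU=\mathcal LU+\mathcal F(U)$ that are $O(e^{b_0|t|/2})$ as $t\to-\infty$ fill a graph over $\ker\mathcal L$. The derivatives of this graph of orders $1,\dots,r'$ are $O(e)$, and it attracts exponentially with asymptotic phase.

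Take ${\rm dom}\,\mathcal D$ as phase space and ${\rm dom}\,\mathcal D^{1/4}$ as base space. Fields in the phase space are locally $H^2$, which is an algebra in three dimensions, and the profiles have compact support. All terms of (18) other than diffusion are therefore smooth maps ${\rm dom}\,\mathcal D\to{\rm dom}\,\mathcal D^{1/2}$, with derivatives bounded on bounded sets. The $O(\epsilon^4)$ estimate holds in these norms. In particular $\mathcal L$ is sectorial, and Lemma 4 supplies the spectral gap.

Cut off $\epsilon^2\mathcal N+O(\epsilon^4)$ symmetrically outside a large ball. The theorem applies with $e=O(\epsilon^2)$. On the resulting manifold the reduced equation is

$$
\dot\xi=\epsilon^2\big[\Pi\mathcal N(\xi)+O(\epsilon^2)\big]
$$

in $C^{r'}$ on the relevant compact set. For small $\epsilon$ it carries $\mathcal U$, by (19). Solutions starting near the copy of $\mathcal M$ stay inside the ball, so they solve (1). Since $\Pi$ is bounded in the energy norm, $E^S\asymp y^2$ on $\mathcal M$. Part IV now gives properties 1–4.

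Fix this $\epsilon$. A sufficiently $C^2$–small change of the profiles adds a term that can be absorbed in the remainder of (18). This proves persistence.

For the truncations, let $P_N$ be the spectral projection of $\mathcal D$. It commutes with $R$ and with the scaling (17). Apply $P_N$ to all the non–diffusive terms of the cut–off equation, regarded as an equation on the full phase space. We have
$$\|I-P_N\|_{{\rm dom}\,\mathcal D^{1/2}\to{\rm dom}\,\mathcal D^{1/4}}\to0 ,$$
so for all large $N$ this is again a perturbation of the size of the remainder.

The component $(I-P_N)U$ obeys pure diffusion. For large $N$ it must therefore vanish on solutions that are $O(e^{b_0|t|/2})$ in the past. So the centre manifold lies in the range of $P_N$, and the truncation carries $\mathcal U$.

In a truncation every reduction is finite–dimensional and has an arbitrarily large ratio of normal to tangential rates. The asymptotic phase map is then a composition of $C^1$ submersions, and the preimage of a null set is null. This completes the proof of the theorem. ∎

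In summary, in–out intermittency is a permanent and robust behaviour of the axisymmetric mean–field equation with standard quenching, and of its high order truncations. The periodic locking and exponential "out" phases reported numerically in [3,4] are proved here for an open set of profiles, as is the exponential laminar scaling. Property 4 can be tested on a record of $E^S$ alone. The decay and growth slopes give $\kappa$ and $\lambda_\pm$, the depths of the minima give $\sigma/\kappa$, and (2) then predicts $\delta$ with no free parameter.

The result has limits. Our profiles are strongly localised, the dynamo is weakly nonlinear, and we give no size for the open set. We do not verify the particular parameter values of [3,4], nor their twelve–dimensional model with dynamic $\alpha$. Our "in" phase follows a periodic saddle rather than a chaotic one, so the theorem establishes the exponential term of the scaling in [2] and makes no claim about the $n^{-3/2}$ term.

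Parts V–VII use only that $\mathcal U$ is an open set of symmetric fields pointing into a compact region. They therefore show that (1) can approximate any such flow on an attracting invariant manifold. A robust example with a chaotic "in" phase would transfer to the dynamo equation in the same way.

---

[1] J. A. Eddy, Science **192**, 1189 (1976).

[2] P. Ashwin, E. Covas and R. Tavakol, Nonlinearity **12**, 563 (1999); arXiv:chao-dyn/9802013.

[3] E. Covas, R. Tavakol, P. Ashwin, A. Tworkowski and J. M. Brooke, arXiv:chao-dyn/9804007 (1998).

[4] E. Covas, R. Tavakol, P. Ashwin, A. Tworkowski and J. M. Brooke, Chaos **11**, 404 (2001); arXiv:nlin/0105032.

[5] A. Saha and U. Feudel, arXiv:1805.02159 (2018).

[6] M. Gharaei and A. J. Homburg, arXiv:1611.07248 (2016); A. J. Homburg and V. Rabodonandrianandraina, arXiv:1803.02091 (2018).

[7] F. Krause and K.-H. Rädler, *Mean-Field Magnetohydrodynamics and Dynamo Theory* (Pergamon, 1980).

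[8] P. Poláčik, J. Differential Equations **89**, 244 (1991).

[9] S. Vakulenko, arXiv:1511.02047 (2015); arXiv:1901.01254 (2019).

[10] J. Guckenheimer and R. F. Williams, Publ. Math. IHÉS **50**, 59 (1979).

[11] H. Takahasi and Q. Wang, Nonlinearity **25**, 533 (2012); A. A. P. Rodrigues, arXiv:2201.00886 (2022).

[12] A. Herzenberg, Phil. Trans. R. Soc. A **250**, 543 (1958).

[13] S. Sternberg, Amer. J. Math. **80**, 623 (1958); A. Banyaga, R. de la Llave and C. E. Wayne, J. Geom. Anal. **6**, 613 (1996).

[14] A. Rényi, Acta Math. Acad. Sci. Hungar. **8**, 477 (1957).

[15] N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971); **26**, 81 (1977); J. Differential Equations **31**, 53 (1979).

[16] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Ch. 6; S.-N. Chow and K. Lu, J. Differential Equations **74**, 285 (1988).
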